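# Complete classification of reduction operators of variable coefficient semilinear diffusion equations with power and exponential sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** All regular reduction operators (nonclassical symmetries) of the equations $f(x)u_t=(g(x)u_x)_x+h(x)u^m$ are classified for arbitrary smooth coefficients and every $m\neq0,1$. The same is done for the exponential source. Non-Lie operators are independent of time, with the exception of exactly four families, which occur for $m=-1$, $2$ and $3$. Exact solutions associated with the exceptional operators are constructed.

## 1. Introduction

The nonclassical method goes back to Bluman and Cole [1]. It looks for all vector fields $Q=\tau\partial_t+\xi\partial_x+\eta\partial_u$ whose ansatzes reduce a given equation to an ODE [2]. Such fields are called *reduction operators*. For evolution equations, finding those with $\tau=0$ is as hard as solving the equation itself [3]. The classification problem therefore concerns *regular* operators, which are normalized by $\tau=1$.

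The determining equations are nonlinear, and few classes have been treated exhaustively. Among them are the equations $u_t=u_{xx}+q(u)$ [4, 5], generalized Huxley equations with one arbitrary function of $x$ [6, 7], and Newell–Whitehead–Segel equations with time-dependent coefficients [8].

Vaneeva, Popovych and Sophocleous [9–11] studied the classes
$$f(x)u_t=(g(x)u_x)_x+h(x)u^m,\qquad fgh\ne0,\quad m\neq0,1,\tag{1}$$
$$f(x)u_t=(g(x)u_x)_x+h(x)e^{u},\qquad fgh\neq0.\tag{2}$$
For class (1) with $m\ne2$ they found the *stationary* operators, that is, those with coefficients independent of $t$ [10]. The general determining system remained unsolved, and $m=2$ was set aside. For class (2) they also found the stationary operators, and announced that there are no other non-Lie ones if a coefficient of the normal form (6) below is constant [11]. We know of no later solution of these problems.

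Here both classes are classified completely. Every non-Lie regular reduction operator is stationary, apart from one family for $m=-1$ (Theorem 1), one for $m=2$ (Theorem 2) and two for $m=3$ (Theorem 3). In the cubic case some of the admissible coefficients are specified by ODEs in normal form. We do not integrate these ODEs in general.

The proof avoids direct differential elimination. It combines a rescaling argument of the type used in [12, 13], the Hopf–Cole substitution, Laurent expansions as in the Painlevé test [14], and Ritt's theorem of zeros [15, 16].

Section 2 contains the normal forms and the determining equations. Their key differential consequence is derived in Section 3. Sections 4, 5 and 6 treat the general, quadratic and cubic nonlinearities, with examples.

All functions are smooth. The classification is local: it holds near each point of an open dense subset of the $(t,x)$-domain.

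## 2. Mappings between classes and determining equations

Class (1) is mapped by point transformations onto the class
$$v_t=v_{xx}+H(x)v^m+F(x)v,\qquad H\neq0,\tag{3}$$
see [9, 10]. Put
$$n=\frac2{m-1},\qquad \kappa=2n+1.$$
The substitution $w=|H|^{n/2}v$ gives
$$w_t=w_{xx}+Aw_x+Bw+\delta w^m,\qquad A=-n\frac{H'}H,\quad B=F+\frac{A'}2+\frac{A^2}4.\tag{4}$$
Here $\delta=\operatorname{sign}H$, and $|\delta|$ can be changed by scaling $w$. For $m=2$ we take $\delta w+B/2$ as the new $w$ and obtain
$$w_t=w_{xx}+Aw_x+w^2+C,\qquad C=-\tfrac12(B''+AB')-\tfrac14B^2.\tag{5}$$
Class (2) is mapped [11] onto
$$w_t=w_{xx}+A(x)w_x+B(x)+\delta e^w,\tag{6}$$
for which we set $n=0$ and $\kappa=1$. All these mappings preserve reduction operators and their stationarity. Below, the phrase "$m\ne2$" includes class (6), and so does "$m\neq 3$".

For $w_t=w_{xx}+Aw_x+S(x,w)$ and $Q=\partial_t+\xi\partial_x+\eta\partial_w$, the determining equations are
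$$\begin{aligned}&\xi_{ww}=0,\qquad \eta_{ww}=2\xi_{xw}-2(\xi+A)\xi_w,\\
&\xi_t-\xi_{xx}+2\xi\xi_x+(A\xi)_x+2\eta_{xw}-2\xi_w\eta+3\xi_wS=0,\\
&\eta_t-\eta_{xx}-A\eta_x+2\xi_x\eta=\xi S_x+(2\xi_x-\eta_w)S+\eta S_w.\end{aligned}\tag{7}$$
The first line gives $\xi=aw+b$ and $\eta=-\frac13a^2w^3+(a_x-ab-aA)w^2+cw+d$, where $a,b,c,d$ depend on $(t,x)$. The coefficient of $w^3$ in the second line forces $a=0$, unless $m=3$ and $2a^2=-9\delta$. That case is postponed to Section 6.

Let $a=0$, and define
$$\sigma=b+A,\qquad E=nb_{xxx}-\sigma b_{xx}+2Pb_x+P'b,$$
with $P$ as specified in (8). Splitting (7) with respect to $w$ gives
$$\begin{array}{lll}
\text{class (4), } m\neq2:& Q=\partial_t+b\partial_x-nb_xw\partial_w,& 2P=B/n-A',\\
\text{class (5):}& Q=\partial_t+b\partial_x-2(b_xw+E)\partial_w,& 2P=-A',\\
\text{class (6):}& Q=\partial_t+b\partial_x-2b_x\partial_w,& 2P=B/2-A'.
\end{array}\tag{8}$$
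The remaining conditions are the Burgers-type equation
$$b_t=(\kappa b_x-b^2-Ab)_x\tag{9}$$
and one of the equations
$$E=0\qquad(m\neq2),\tag{10}$$
$$E_t-E_{xx}-AE_x+2b_xE+\tfrac12(bC'+4b_xC)=0\qquad(m=2).\tag{11}$$
We denote this system for $b$ by $\mathcal S$. It has two simple types of solutions.

*Lie operators.* Suppose $b_{xx}=0$, and let $\tau(t)\ne0$ solve $\tau_t=2b_x\tau$. Multiplication by $\tau$ turns (7) into the Lie determining equations for $\tau Q$. Conversely, every Lie symmetry satisfies $2\xi_x=\tau_t$ with $\tau=\tau(t)$. So $Q$ is equivalent to a Lie symmetry exactly when $b_{xx}=0$ (cf. [11]).

*Stationary operators.* If $b=b(x)\neq0$, integration of $\mathcal S$ gives
$$A=\frac{\kappa b'-b^2+k_1}{b},\tag{12}$$
$$\begin{aligned}P&=b^{-2}\left(\tfrac{3n+1}2b'^2+k_1b'-nbb''+k_2\right)&&(m\ne2),\\
C&=2b^{-4}\int b^3(E''+AE'-2b'E)\,dx&&(m=2).\end{aligned}\tag{13}$$
The function $b$ and the constants $k_1,k_2$ are arbitrary. For $m\neq2$ these are the operators found in [10, 11].

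It remains to find the solutions of $\mathcal S$ with $b_tb_{xx}\ne0$.

## 3. Compatibility of the determining equations

Ritt's theorem of zeros states that every nonzero, differentially finitely generated algebra over $\mathbb C$ with two commuting derivations has a differential homomorphism into the holomorphic functions on some domain in $\mathbb C^2$ [15], [16, Corollary 1].

Regard the coefficients of $\mathcal S$ as additional unknowns with zero $t$-derivatives. Suppose a differential polynomial $Y$ vanishes on all holomorphic solutions. Applying the theorem to the localization at $Y$, we see that a power of $Y$ lies in the differential ideal of the system. Hence **$Y$ vanishes on all smooth solutions**.

In this section we may therefore take $b$ holomorphic near a base point, which we translate to $(0,0)$. The coefficients are holomorphic near the closure of a disc $D=\{|x|<r\}$, $r\le1$. We write $b_j=\partial_x^jb$.

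**Lemma 1.** *There is a constant $N_0$, depending only on $D$ and the coefficients of $\mathcal S$, with the following property. If $b$ is a holomorphic solution and $b(0,\cdot)$ extends holomorphically to a concentric disc $D'\subseteq D$, then*
$$|b_2(0,x)|\operatorname{dist}(x,\partial D')^3\le N_0,\qquad x\in D'.$$

*Proof.* By (9), all $t$-derivatives at $t=0$ are differential polynomials in $b(0,\cdot)$. Thus all differential consequences of $\mathcal S$ hold throughout $D'$.

Suppose the left-hand side is unbounded along a sequence of solutions. Shrink each $D'$ slightly, let $x_*$ maximize the left-hand side, and put $\rho=\frac12\operatorname{dist}(x_*,\partial D')$. Then $|b_2|\le8|b_2(x_*)|$ for $|x-x_*|\le\rho$.

The system is invariant under the change
$$x=x_*+\rho\tilde x,\qquad t=\rho^2\tilde t,\qquad(\tilde b,\tilde A,\tilde P,\tilde C)=(\rho b,\rho A,\rho^2P,\rho^4C).$$
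The new coefficients and each of their derivatives are uniformly bounded. Dropping tildes, we obtain a sequence on the unit disc with
$$\mu:=|b_2(0)|\to\infty,\qquad |b_2|\le8\mu.$$

Put $M=|b(0)|+|b_1(0)|+\mu$. Along a subsequence, $b/M$ and $b_2/\mu$ converge to nonzero holomorphic functions. On a small closed disc free of their zeros,
$$|b|\asymp|\sigma|\asymp M,\qquad |b_2|\asymp\mu,\qquad b_1=O(M),\qquad b_j=O(\mu)\quad(j\ge2).$$
For $m\neq2$, equation (10) gives $\sigma b_2=O(M)$. Then $\mu$ is bounded, a contradiction.

Let $m=2$. Consider linear combinations of the monomials $b_i$ and $b_ib_j$, $j\ge2$, with coefficients polynomial in $A$, $C$ and their derivatives. The expressions $E$, $E_x$, $E_{xx}$ and $b_{txxx}$ are such combinations. Modulo such combinations,
$$E_t\equiv-\sigma b_{txx}+2bb_1b_2+2A'b_1^2+A''bb_1,\qquad 2b_1E\equiv-2bb_1b_2-2A'b_1^2-A''bb_1.$$
So (11) has the form $\sigma b_{txx}=\Lambda$, where $\Lambda$ is such a combination.

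It follows that $b_{txx}=O(\mu)$. By Cauchy's estimates on a smaller disc, $\partial_tb_j=O(\mu)$ for all $j\ge2$. Also $b_t$ and $b_{tx}$ are $O(M^2)$. Differentiating $\sigma b_{txx}=\Lambda$ in $t$ now gives $b_{ttxx}=O(M\mu)$.

On the other hand, put $s=2b_2+A''$ and $W=bs_x+3b_1s$. Equation (9) implies
$$b_{txx}=-W+5b_4-Ab_3-3A'b_2.$$
Hence $W=O(\mu)$ and $W_t=O(M\mu)$. Since $b_t=-2bb_1+O(M)$ and $b_{tx}=-2b_1^2-2bb_2+O(M)$, we also have
$$W_t=-2b_1W-6bb_2s+O(M\mu)=-12bb_2^2+O(M\mu).$$
Thus $M\mu^2=O(M\mu)$, which is again a contradiction. ∎

**Lemma 2.** *If $\kappa\ne0$, then $b=-\kappa\Phi_x/\Phi$, where $\Phi$ is holomorphic in $\{|t|<\varepsilon\}\times D$. Near a generic zero of $\Phi$, the function $b+\kappa/y$ is holomorphic, where $y=x-x_0(t)$ and $x=x_0(t)$ is the curve of zeros.*

*Proof.* Locally, the Hopf–Cole substitution turns (9) into $\Phi_t=L\Phi$ with $L=\kappa\partial_x^2-A\partial_x$. We normalize $\Phi(0,0)=1$.

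Let $p_0,q_0\in\ker L$ have Cauchy data $(1,0)$ and $(0,1)$ at $x=0$. Define $p_j,q_j$ by $Lp_j=p_{j-1}$ and $Lq_j=q_{j-1}$ with zero Cauchy data. The Cauchy kernel of $L$ is $O(|x-x'|)$, so $|p_j|,|q_j|\le N_1^{j+1}/(2j)!$ on $D$ for some constant $N_1$. Therefore the series
$$\sum_{j\ge0}\bigl(\partial_t^j\Phi(t,0)\,p_j(x)+\partial_t^j\Phi_x(t,0)\,q_j(x)\bigr)$$
converges for small $t$ and all $x\in D$. It solves the same Cauchy problem on $x=0$ as $\Phi$, and so extends $\Phi$.

Since $\Phi(t,0)\neq0$, the zero set contains no line $t=\mathrm{const}$. Near a generic zero, $\Phi$ is therefore $y^j$ times a nonvanishing function. The equation $\Phi_t=L\Phi$ forces $j=1$. ∎

Equation (10), or equation (11) after elimination of $t$-derivatives by (9), is an ODE in $x$ that can be solved for its highest derivative $b_N$. We have $N=3$, $5$ and $2$ for classes (4), (5) and (6), respectively. The right-hand side is polynomial in $b_0,\dots,b_{N-1}$, except that for (6) it also contains $1/\sigma$.

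For class (6) we work in the affine variety $\sigma\ne0$ and choose the base point there. If $\sigma\equiv0$, then $b$ is stationary.

Fix a holomorphic solution $b$. Let $V$ be the Zariski closure of the curve $t\mapsto(b_0,\dots,b_{N-1})(t,0)$. This variety is irreducible, because the curve is a holomorphic image of a disc.

**Lemma 3.** *Each $p\in V$ is the jet at $(0,0)$ of a holomorphic solution $b^p$ of $\mathcal S$ that depends continuously on $p$. If all the functions $b^p(0,\cdot)$ extend holomorphically to $D$, then $b_{txx}(t,0)=0$.*

*Proof.* By the ODE and (9), the total derivatives in $x$ and $t$ become vector fields $X$ and $T$ in the variables $(x,b_0,\dots,b_{N-1})$. Let $Y$ be any component of $[X,T]$. All the functions $T^jX^iY$ vanish on the jets of $b$. At $x=0$ they are regular functions, so they vanish on $V$.

Using the flows of $X$ and $T$, put $\Sigma(t,x)=e^{xX}e^{tT}(0,p)$. By Taylor's formula, $[X,T]$ vanishes along $\Sigma$. Hence $\Sigma_t-T(\Sigma)$ satisfies a homogeneous linear ODE in $x$ with zero initial value, and so vanishes. Thus $\Sigma$ is the jet of a solution $b^p$.

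Under the last hypothesis, Lemma 1 shows that $b_2$ is bounded on $V$. A bounded regular function on an irreducible complex variety is constant. ∎

We now check this hypothesis for $m\ne3$.

Let $\kappa\neq0$. At a pole described in Lemma 2,
$$E=2\kappa(n-1)y^{-4}+O(y^{-3}).\tag{14}$$
For $m\neq2,3$ this contradicts (10). For $m=2$ we have $E\sim10y^{-4}$, and the left-hand side of (11) has leading term $-100y^{-6}$, which is again impossible. So there are no poles.

Let $\kappa=0$, that is, $n=-\frac12$. Suppose the largest concentric disc of holomorphy of some $b^p(0,\cdot)$ has a singular boundary point $x_*\in D$. Let $x_\rho$ be the point at distance $\rho$ from $x_*$ on the radius leading to it. Lemma 1 and integration along this radius give $b_j^p(0,x_\rho)=O(\rho^{-j-1})$ for $j=0,1,2$.

The functions $\rho b^p(0,x_\rho+\rho x)$ thus have bounded Cauchy data at $x=0$, while the rescaled coefficients tend to zero as $\rho\to0$. A subsequence converges near $x=0$ to a function satisfying the limits of $E=0$ and $E_t=0$:
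$$b_3=-2bb_2,\qquad b_2(3b_2-2bb_1)=0.$$
If $b_2\not\equiv0$, differentiation of $3b_2=2bb_1$ gives $3b_1=-8b^2$. Then $3b_2=-16bb_1$, a contradiction.

The limit is therefore linear, hence entire. By continuous dependence for ODEs, the terms of the subsequence eventually extend to $|x|<2$. So $x_*$ is not singular.

The base point can be chosen in a dense set, so $b_{txx}\equiv0$ for all holomorphic solutions. Ritt's theorem now gives the following statement.

**Proposition 1.** *If $m\ne3$, every smooth solution of $\mathcal S$ satisfies $b_{txx}=0$.*

## 4. Reduction operators for general values of $m$

Assume $b_{txx}=0$ and $b_tb_{xx}\neq0$. Then
$$b=\ell+\beta(x),\qquad \ell=\alpha(t)x+\gamma(t),\qquad \ell_t\neq0,\quad\beta''\ne0.\tag{15}$$
Put $G=A+2\beta$. Equation (9) becomes
$$\ell_t+2\alpha\ell+(G\ell)_x=R',\qquad R:=\kappa\beta'+\beta^2-G\beta.\tag{16}$$
We separate variables according to the shape of the plane curve $(\alpha(t),\gamma(t))$.

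**I.** The curve lies on no line. Differentiating (16) twice in $x$ gives $G=kx+k_0$ and $R=k_1x^2+k_2x+k_3$.

**II.** The function $\alpha$ is constant. We absorb $\alpha x$ into $\beta$. Then $G=kx+k_0$, $R=k_2x+k_3$ and $\gamma_t+k\gamma=k_2$. We set $k_1=0$.

**III.** The curve lies on any other line. Translating $x$ and absorbing a constant into $\beta$, we make $\gamma=0$. Then $G=kx+k_0/x$ and $R=k_1x^2+k_3$. Moving a multiple of $x$ between $\beta$ and $\ell$ makes $k=0$ when convenient.

In all three cases $\alpha_t+2\alpha^2+2k\alpha=2k_1$.

The definition of $R$ is now a Riccati equation for $\beta$ with rational coefficients, or a quadratic equation if $\kappa=0$. So $\beta$ is analytic on a subinterval, and $\mathbb C(x,\beta)$ is a differential field.

If $\beta$ is transcendental over $\mathbb C(x)$, then $\kappa\neq0$ and each element of this field has a degree as a rational function of $\beta$. Differentiation raises a nonzero degree by exactly one. It sends elements of degree zero to elements of degree at most zero.

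In the rest of this section $m\neq2$, and $m=3$ is allowed. The $t$-dependent part of $E$ is $\ell(P'-\beta'')+2\alpha P$.

*Case I.* Here $P'=\beta''$ and $P=0$, which contradicts $\beta''\neq0$.

*Case III.* Take $k=0$. Equation (10) splits into
$$(x^2P)'=x^2\beta'',\qquad 2P\,(\beta'-\beta/x)=A\beta''-n\beta''',\qquad A=k_0/x-2\beta.\tag{17}$$
The second equation shows that $P\in\mathbb C(x,\beta)$. The first gives $2\beta=(x^2P-x^2\beta'+2x\beta)'$. No derivative has degree one, so $\beta$ is algebraic. There are three possibilities; in the first two we use a Puiseux expansion at infinity.

- If $k_1\ne0$, the Riccati equation gives $\beta=c_1x+cx^{-j}+\cdots$ with $c_1c\neq0$ and $j\ge1$. The second equation of (17) gives $P\to jc_1\neq0$, which contradicts the first.
- If $k_1=0$ and $k_3\ne0$, then $\beta=c_0+cx^{-j}+\cdots$ with $c_0c\neq0$ and $j>0$. The second equation gives $P\sim x\beta''$. The first then requires $j=0$.
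- If $k_1=k_3=0$, the differential $\beta\,dx=k_0\,dx/x-\kappa\,d\beta/\beta$ has at most simple poles on the compact Riemann surface of $\beta$. It is exact, so it vanishes.

Thus Case III is impossible.

*Case II.* Equation (10) gives $P=\beta'+c_0$ with a constant $c_0$, and
$$n\beta'''+2\beta\beta''+2\beta'^2-G\beta''+2c_0\beta'=0.$$
Subtracting this from $R''=0$ gives the equivalent condition
$$(n+1)\beta'''=2(k+c_0)\beta'.$$
If $n\neq-1$, then $\beta$ is a quadratic polynomial or a combination of $1$ and $e^{\pm\nu x}$, $\nu\in\mathbb C\setminus\{0\}$. The resulting term $x^4$ or $e^{\pm2\nu x}$ of $\beta^2$ cannot cancel in $R$.

If $n=-1$, the condition reduces to $c_0=-k$, that is, $B=k$. We substitute $\beta=(G-A)/2$ into $R'=k_2$ and put $q=2\gamma+k_0$, $l=kk_0+2k_2$. Together with Proposition 1, this proves the following theorem.

**Theorem 1.** *For class (6), and for class (4) with $m\ne-1,2,3$, the non-Lie regular reduction operators are exactly the stationary operators (8) with $b''\ne0$ and coefficients (12), (13). For $m=-1$ there is exactly one additional family:*
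$$B=k,\qquad A''+AA'=k^2x+l,\qquad b=\tfrac12\bigl(kx+q(t)-A\bigr),\qquad q_t+kq=l,$$
*where $k,l$ are constants, $A''\neq0$ and $q_t\neq0$.*

**Example 1.** In class (3), the exceptional equations are
$$v_t=v_{xx}+(k-U)v+\delta\varphi^2v^{-1},\qquad \varphi''=U\varphi,\qquad U=\tfrac14k^2x^2+\tfrac12lx+l_0.$$
The function
$$\Theta=\exp\left(\tfrac14kx^2+\tfrac12qx+\int\left(l_0-\tfrac12k-\tfrac14q^2\right)dt\right)$$
satisfies $\Theta_t=-\Theta_{xx}+U\Theta$. Hence there is a function $\omega$ with $\omega_x=\varphi\Theta$ and $\omega_t=\varphi'\Theta-\varphi\Theta_x$. The ansatz $v=z(\omega)/\Theta$ gives $z''+\delta/z=0$.

In particular, the equation $v_t=v_{xx}-xv+\mathrm{Ai}(x)^2v^{-1}$ has the solutions
$$v=\exp\left\{\frac{t^3}3-tx-\left[\operatorname{erf}^{-1}\left(c+\sqrt{\frac2\pi}\int_x^\infty \mathrm{Ai}(s)\,e^{ts-t^3/3}\,ds\right)\right]^2\right\}.$$

## 5. Reduction operators for the quadratic nonlinearity

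Let $m=2$, so that $\kappa=5$. Proposition 1 again leads to (15) and Cases I–III. In each case $E=E_0+\alpha E_1$, where
$$E_0=2\beta'''-(\beta+A)\beta''-A'\beta'-\tfrac12A''\beta,\qquad E_1=2\beta'-k.$$
The terms with $\alpha^2$ in (11) cancel. Splitting with respect to $\alpha$ and $\gamma$ gives
$$E_0''+AE_0'-2\beta'E_0-2k_1E_1=\tfrac12(\beta C'+4\beta'C).\tag{18}$$
It also gives $C'=0$ in Cases I and II, and in Case III
$$E_1''+AE_1'+2(k-\beta')E_1-2E_0=\tfrac12(xC'+4C).\tag{19}$$
Since $x\beta'\not\equiv\beta$, equations (18) and (19) can be solved algebraically for $C$ and $C'$. So $C\in\mathbb C(x,\beta)$ in all cases.

Put $\zeta=5/\beta$. The Riccati equation gives $\zeta'=1+O(\zeta)$. We expand in $\zeta$ in two situations: formally over $\mathbb C(x)$ if $\beta$ is transcendental, and at a finite pole if $\beta$ is algebraic. In Case III the point $x=0$ is excluded.

In both situations $A\sim-10\zeta^{-1}$ and $E_0\sim90\zeta^{-4}$. The left-hand side of (18) then has leading term $6300\,\zeta^{-6}$. But $C$ is either constant or, by (19), $O(\zeta^{-3})$. So the right-hand side of (18) is $O(\zeta^{-5})$, a contradiction.

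Thus $\beta$ is algebraic and has no such poles. By the Riccati equation it has no branch points at these values of $x$ either.

In Cases I and II, $\beta$ is therefore a polynomial. Since $\deg R\le2$, it has degree at most one, which is excluded.

In Case III, $\beta$ is a Laurent polynomial in a root of $x$. The Riccati equation with $k=0$ shows that $\beta=O(1/x)$ at zero and $\beta=c_1x+c_0+O(1/x)$ at infinity. We move $c_1x$ into $\ell$, which makes $k$ arbitrary again, and obtain $\beta=c_0+c/x$ with $c\neq0$. The coefficients of $x^{-2}$ and $x^{-1}$ in $R$ give
$$k_0=c-5,\qquad c_0(c+5)=0.$$

The coefficient of $x^{-4}$ on the left of (19) is $-12c(c+4)$. On the right it vanishes, because $C$ is rational. Hence $c=-4$, $c_0=0$, and
$$A=kx-\frac1x,\qquad E_0=\frac{4k}{x^2},\qquad E_1=\frac8{x^2}-k,\qquad k_1=0.$$
Equations (18) and (19) become $4C\mp xC'=-4k^2$, which is equivalent to $C=-k^2$. We have proved the next theorem.

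**Theorem 2.** *The non-Lie regular reduction operators of class (5) are exactly the stationary operators (8) with $b''\neq0$ and coefficients (12), (13), and one further family. Up to translations of $x$, this family consists of the operators*
$$Q=\partial_t+\left(\alpha x-\frac4x\right)\partial_x-2\left[\left(\alpha+\frac4{x^2}\right)w+\frac{4(2\alpha+k)}{x^2}-k\alpha\right]\partial_w,\qquad \alpha_t=-2\alpha(\alpha+k)\ne0,$$
*of the equations $w_t=w_{xx}+(kx-x^{-1})w_x+w^2-k^2$.*

**Example 2.** Put $\lambda=\alpha+k$. The corresponding ansatz is
$$w=\lambda^2x^2z(\omega)-2\alpha-k,\qquad \omega=\lambda x^2+8\int\lambda\,dt,$$
and the reduced equation is $4z''+2z'+z^2=0$. For $k=0$, the equation $x^{-1}u_t=(x^{-1}u_x)_x+x^{-1}u^2$ from class (1) thus has the solutions
$$u=\frac{x^2}{4t^2}\,z\!\left(\frac{x^2}{2t}+4\ln |t|\right)-\frac1t.$$

## 6. Reduction operators for the cubic nonlinearity

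Now $n=1$, $\kappa=3$ and $2P=B-A'$. The leading term in (14) vanishes, so poles are possible.

We begin with $a=0$. Define
$$Z=\tfrac19\sigma^2-\tfrac13\sigma_x-P,\qquad J=A'''+3P''+AP'+2A'P.$$
Direct substitution shows that (10) is the same as
$$3Z_{xx}-\sigma Z_x+2\sigma_xZ=B'\sigma-J.\tag{20}$$
Equation (9) can be written as $\sigma_t+b\sigma_x=3b_{xx}-\sigma b_x$. It implies $Z_t+bZ_x+2b_xZ=-E$, and so
$$Z_t+bZ_x+2b_xZ=0.\tag{21}$$

Return to the holomorphic setting of Section 3. Choose the base point and $D$ so that each of $B'$, $J'$ and $P+A'$ either vanishes identically or has no zeros in $D$. Such base points are dense.

If no $b^p(0,\cdot)$ has a pole in $D$, then $b_{txx}(t,0)=0$ by Lemma 3. Otherwise, Lemma 2 and Hurwitz's theorem show that poles occur for all $p$ in a nonempty subset of $V$ that is open in the Euclidean topology.

Expand such a solution at a generic pole in powers of $y=x-x_0(t)$. A lowest-order term $z_jy^j$ of $Z$ contributes $(6-3j)z_jy^{j-2}$ to (21). Therefore
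$$Z=z_2y^2+z_3y^3+z_4y^4+\cdots,$$
and $z_2\equiv0$ implies $Z\equiv0$. The definition of $Z$ then gives $\sigma=-3/y-P(x_0)y+O(y^2)$, and (9) gives $\dot x_0=-A(x_0)$. Equations (20) and (21) yield, respectively,
$$B'(x_0)=0,\qquad 18z_2=-J(x_0),\qquad 33z_3=-J'(x_0),\qquad 108z_4=-J''(x_0),$$
$$z_3=0,\qquad \dot z_2=6z_4+4(P+A')(x_0)\,z_2.$$
By the choice of $D$, both $B$ and $J$ are constant, and $J\cdot(P+A')\equiv0$.

If $J=0$, then $Z\equiv0$.

If $J\ne0$, then $P=-A'$, so $A=kx+k_0$ and $B=P=-k$. In this case $-3/y-A(x_0)$ solves (10). It is the only Laurent solution with principal part $-3/y$. Indeed, a first difference at order $y^j$, $j\ge0$, would contribute to $E$ with the nonzero factor $j^3-j+6$. Hence $3b_2^2=4b_1^3$.

A polynomial that vanishes on a nonempty open subset of the irreducible variety $V$ vanishes on all of $V$. So every holomorphic solution satisfies
$$b_{txx}\,Z\,Y=0\qquad\text{for each}\quad Y\in\{A'',\ B+A',\ 3b_{xx}^2-4b_x^3\}.$$
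By Ritt's theorem, every smooth solution does too. For solutions with $b_tb_{xx}\ne0$, this leaves three local possibilities.

1. $b_{txx}\equiv0$. This was excluded in Section 4.

2. $Z\equiv0$. Equation (20) and $\sigma_t\ne0$ give $B'=J=0$. Write $\sigma=-3\varphi_x/\varphi$. After $\varphi$ is multiplied by a suitable function of $t$, the equations $Z=0$ and (9) become
$$\varphi_{xx}=P\varphi,\qquad \varphi_t=A\varphi_x+(P+B)\varphi.\tag{22}$$
Conversely, if $B'=J=0$, this linear system is compatible and has a two-dimensional solution space. Each nonzero solution gives a solution of $\mathcal S$.

3. $Z\neq0$ and all three expressions $Y$ vanish. Then $A=kx+k_0$, $B=-k$ and $b=\gamma(t)-3/(x-x_0(t))$. The system $\mathcal S$ reduces to $\dot x_0=\gamma=-A(x_0)$, and $Z\neq0$ means $k\ne0$.

Finally, let $a\ne0$. Then $\delta<0$, and we scale $w$ so that $\delta=-2$ and $a=\pm3$. The second line of (7) splits into $b=-A$, $c=P+B$ and $d=\pm B'/2$. The third line becomes
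$$A'''+AA''+2A'^2=3B''+AB'+2A'B,\qquad B'''+AB''+(2A'+B)B'=0.\tag{23}$$
The first of these equations is $J=0$. This completes the classification.

**Theorem 3.** *For $m=3$, the non-Lie regular reduction operators of class (4) are exactly the stationary operators (8) with $b''\ne0$ and coefficients (12), (13), and the following ones.*

(i) *The operators (8) with $b=-3\varphi_x/\varphi-A$ and $b_tb_{xx}\ne0$, where $\varphi$ solves (22), $B$ is constant and*
$$A'''+AA''+2A'^2=2BA'.$$

(ii) *Up to translations of $x$, the operators (8) with*
$$A=kx,\qquad B=-k,\qquad b=-\frac3{x-ce^{-kt}}-kce^{-kt},\qquad kc\ne0.$$

(iii) *For $\delta<0$, scaled to $\delta=-2$, and $A,B$ satisfying (23), the stationary operators*
$$Q_\pm=\partial_t+(\pm3w-A)\partial_x+\left(-3w^3+(P+B)w\pm\tfrac12B'\right)\partial_w.$$

**Note 1.** Case (iii) is Theorem 4 of [10], written in the present variables. All its invariant solutions can be obtained from linear equations, as is known for constant coefficients [4, 5]. The equation together with the invariant surface condition for $Q_+$ is equivalent to
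$$w_{xx}+3ww_x+w^3=Pw+\tfrac12B',\qquad w_t=(3w_x+3w^2+Aw-B)_x.$$
So the $Q_\pm$-invariant solutions are exactly $w=\pm\psi_x/\psi$, where
$$\psi_{xxx}=P\psi_x+\tfrac12B'\psi,\qquad \psi_t=3\psi_{xx}+A\psi_x-B\psi.$$
Cross-differentiation shows that the compatibility condition of this pair is precisely (23).

In case (i), system (22) allows us to define $\omega$ by $\omega_x=\varphi$ and $\omega_t=3\varphi_x+A\varphi$. The ansatz and the reduced equation are
$$w=\varphi\,z(\omega),\qquad z''+\delta z^3=0.$$
For $\delta=1$, the general solution is $z=c_1\operatorname{cn}(c_1\omega+c_2,1/\sqrt2)$. For constant coefficients, solutions of this form appear in [5, 17].

**Example 3.** Take $A=3/(2x)$ and $B=0$. The equation $x^{3/2}u_t=(x^{3/2}u_x)_x+\delta x^{3/2}u^3$ has the solutions
$$u=\frac{x^2+3t}{\sqrt x}\;z\!\left(\tfrac25\sqrt x\,(x^2+15t)\right),\qquad z''+\delta z^3=0.$$
Example 6 of [10] corresponds to the degenerate choice $z=\sqrt2/(\omega+c)$ with $\delta=-1$.

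**Example 4.** For $B=0$, the ODE in case (i) is Glauert's wall-jet equation [18]. It has the solution $A=\theta^2$, where $\theta(x)$ is nonconstant and $3\theta'=1-\theta^3$. Put $s=t+\int\theta\,dx$. Then $\varphi=\theta s-3$ solves (22), and the equation $w_t=w_{xx}+\theta^2w_x+\delta w^3$ has the solutions
$$w=(\theta s-3)\,z\!\left(\tfrac12s^2-3x\right),\qquad z''+\delta z^3=0.$$

**Note 2.** In general, the time dependence of the exceptional operators cannot be removed. By the group classification in [9] (see [10, Table 1]), a Lie symmetry extension in class (4) with $m\ne2$ requires $A$ to be rational. So the Airy equation of Example 1 and the equation of Example 4 admit only the algebra $\langle\partial_t\rangle$. Any point transformation of these equations within the class maps $\partial_t$ to a constant multiple of itself, and therefore cannot make their exceptional operators stationary.
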